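\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\st}{($*$)}
\newcommand{\tn}[1]{\left|\kern-.9pt\left|\kern-.9pt\left|{#1}\right|\kern-.9pt\right|\kern-.9pt\right|}
\newcommand{\tndot}{\tn{\cdot}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}

\begin{document}
\title[A topological characterization of dual strict convexity]{A short proof of the topological characterization of dual strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
R.~J.~Smith proved that the dual of an Asplund space has an equivalent strictly convex dual norm precisely when its unit sphere, in the $w^*$-topology, has the property {\st} of Orihuela, Smith and Troyanski. We give a short proof of this theorem using barycentres of measures. The proof does not use the Asplund hypothesis, so the characterization holds for every Banach space.
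\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, Banach spaces are real and non-zero, and topological spaces are Hausdorff. The problem of describing the Banach spaces that can be given an equivalent strictly convex norm goes back to Lindenstrauss \cite{lindenstrauss:76}. Orihuela, Smith and Troyanski approached it by means of the following property.

\begin{defn}[{\cite[Definition 2.6]{ost:12}}]\label{defn_star}
A sequence $(\mathscr{U}_j)_{j<\omega}$ of families of open subsets of a topological space $T$ is a \emph{{\st}-sequence} if, for every pair of distinct points of $T$, there is $j<\omega$ such that
\begin{enumerate}
\item at least one of the two points lies in $\bigcup\mathscr{U}_j$, and
\item no member of $\mathscr{U}_j$ contains both of them.
\end{enumerate}
The space $T$ \emph{has {\st}} if it carries such a sequence.
\end{defn}

Taking traces shows that {\st} is inherited by subspaces. The spaces carrying a {\st}-sequence of covers are exactly those with a $G_\delta$-diagonal. A dual Banach space $(X^*,w^*)$ is said to have \emph{{\st} with slices} if it carries a {\st}-sequence whose families consist of $w^*$-open half-spaces.

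By \cite[Theorem 2.7]{ost:12}, $X^*$ has an equivalent strictly convex dual norm if and only if $(X^*,w^*)$ has {\st} with slices. Half-spaces belong to the linear structure, and one would like a criterion that mentions the topology alone. One was found in \cite[Theorem 3.1]{ost:12} for $X=C(K)$ with $K$ compact and scattered: it is necessary and sufficient that $K$ have {\st}. For general $X$, Ferrari, Orihuela and Raja showed that it is necessary and sufficient that the unit sphere of some equivalent dual norm have a $G_\delta$-diagonal in the $w^*$-topology \cite[Theorem 1.6]{for:19}. Smith then proved the theorem below for Asplund spaces \cite[Theorem 1.4]{smith:19}, and asked whether that restriction is needed; see also \cite[Section 6]{smith:24}. We give a simpler proof, which shows in addition that it is not.

\begin{thm}\label{main_thm}
For every Banach space $X$, the following statements are equivalent.
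\begin{enumerate}
\item There is an equivalent strictly convex dual norm on $X^*$;
\item $(X^*,w^*)$ has {\st} with slices;
\item $(X^*,w^*)$ has {\st};
\item $(S_{X^*},w^*)$ has {\st}.
\end{enumerate}
\end{thm}

The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are immediate. The implication (1) $\Rightarrow$ (2) is due to \cite{ost:12}, and we recall the reason. Renorm $X$ so that the dual norm is strictly convex and, for $q\in\Q$, let $\mathscr{U}_q$ consist of the half-spaces $\set{h\in X^*}{h(x)>q}$, $x\in S_X$. Their union is $\set{h\in X^*}{\n{h}>q}$. Given $f\neq g$, choose $q$ with
\[
\n{\tfrac12(f+g)} \;<\; q \;<\; \max\{\n{f},\n{g}\}.
\]
Then $f$ or $g$ lies in $\bigcup\mathscr{U}_q$, and no member of $\mathscr{U}_q$ contains both, since it would contain their midpoint. So the substance of the theorem is (4) $\Rightarrow$ (1).

We keep the outline of Smith's proof of this implication, which in turn develops an argument from \cite{for:19}. A derivation produces countably many $w^*$-compact convex subsets of $B_{X^*}$, and a norm is assembled from Minkowski functionals. If this norm is not strictly convex, one intersects derived sets containing an offending segment and examines the extreme points of the intersection $B$.

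The difference lies in the derivation. In \cite{smith:19} it removes slices. Their depths are tracked by auxiliary convex functions along a diagonal sequence, and limits in $X^{**}$ are used to cut out a face of $B$. This face is only known to be norm-closed, and the Asplund hypothesis is needed to find extreme points in it. Our derivation instead retains the barycentres of those measures that give no member of $\mathscr{U}_j$ mass greater than $q$. The auxiliary functions, the estimates and the bidual then disappear, and the Krein-Milman Theorem, applied to $B$ itself, supplies the one extreme point that we need. Measures have been used to construct dual norms before, notably in \cite{raja:03,smith:09}, where a norm is built on $C(K)^*$ and then transferred to $X^*$.

Section \ref{sect_measures} recalls some textbook facts about barycentres and proves a lemma relating measures to {\st}-sequences. Section \ref{sect_proof} contains the proof of (4) $\Rightarrow$ (1).

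\section{Measures and {\st}-sequences}\label{sect_measures}

From now on, $B_{X^*}$ and its subsets carry the $w^*$-topology. Let $P$ be the set of Radon probability measures on $B_{X^*}$, with the $w^*$-topology of $C(B_{X^*})^*$, and put $P(C)=\set{\mu\in P}{\mu(C)=1}$ for closed $C\subseteq B_{X^*}$. The set $P$ is compact and convex, and $\mu\mapsto\mu(U)$ is lower semicontinuous for every open $U\subseteq B_{X^*}$. In particular, each $P(C)$ is compact and convex. The \emph{barycentre} $r(\mu)\in B_{X^*}$ of $\mu\in P$ is given by
\[
r(\mu)(x) \;=\; \int h(x)\,d\mu(h), \qquad x\in X,
\]
and the map $r$ is continuous and affine. We use two classical facts about a compact convex set $B\subseteq B_{X^*}$ and its set of extreme points $\ext(B)$; see \cite[Section 1]{phelps:01}.
\begin{enumerate}
\item[(a)] (Krein-Milman) Every point of $B$ is the barycentre of a measure in $P(\overline{\ext(B)})$.
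\item[(b)] (Bauer) If $\nu\in P(B)$ and $r(\nu)=e\in\ext(B)$, then $\nu$ is the Dirac measure $\delta_e$.
\end{enumerate}

Property {\st} enters the proof only through the next lemma.

\begin{lem}\label{measure_lem}
Let $(\mathscr{U}_j)_{j<\omega}$ be families of open subsets of $B_{X^*}$ whose traces on a Borel set $E$ form a {\st}-sequence for $E$. Suppose that $\mu\in P$ is not a Dirac measure and that $\mu(E)=1$. Then there are $j<\omega$ and $q\in\Q\cap(0,1)$ such that $\bigcup\mathscr{U}_j$ meets $E$ and $\mu(U)\leqslant q$ for all $U\in\mathscr{U}_j$.
\end{lem}

\begin{proof}
No point has mass $1$ and at most one has mass greater than $\frac12$, so there is $\ep>0$ such that every point has mass less than $1-\ep$. Let $J$ be the set of $j$ for which $\bigcup\mathscr{U}_j$ meets $E$. If the conclusion fails, then for each $j\in J$ we can choose $U_j\in\mathscr{U}_j$ with $\mu(U_j)>1-2^{-j-1}\ep$. The set $E\cap\bigcap_{j\in J}U_j$ has measure at least $1-\ep$, so it contains two distinct points. For this pair, condition (1) of Definition \ref{defn_star} fails when $j\notin J$, and condition (2) fails when $j\in J$. This is a contradiction.
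\end{proof}

\section{The proof of Theorem \ref{main_thm} (4) $\Rightarrow$ (1)}\label{sect_proof}

\begin{proof}[Proof of Theorem \ref{main_thm} (4) $\Rightarrow$ (1)]
Fix families $\mathscr{U}_j$, $j<\omega$, of open subsets of $B_{X^*}$ whose traces on $S_{X^*}$ form a {\st}-sequence. For $j<\omega$ and $q\in\Q\cap(0,1)$, the set
\[
M_{j,q} \;=\; \set{\mu\in P}{\mu(U)\leqslant q\text{ for all }U\in\mathscr{U}_j}
\]
is compact and convex. Hence so is the derived set
\[
D_{j,q}(C) \;=\; r\big(P(C)\cap M_{j,q}\big)
\]
of any closed $C\subseteq B_{X^*}$. Let $\mathscr{C}$ be the smallest family that contains $B_{X^*}$ and is closed under finite intersections and all the operations $D_{j,q}$. It is a countable family of compact convex subsets of $B_{X^*}$, which we list as $(C_n)_{n<\omega}$.

The set $A_n=\conv(C_n\cup\frac12B_{X^*})$ is compact and lies between $\frac12B_{X^*}$ and $B_{X^*}$. Its Minkowski functional $p_n$ is therefore sublinear and $w^*$-lower semicontinuous, and $\ndot\leqslant p_n\leqslant2\ndot$. A convex combination that gives positive weight to $\frac12B_{X^*}$ has norm less than $1$, so
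\begin{equation}\label{eqn_sphere}
h\in C_n \quad\Longleftrightarrow\quad p_n(h)\leqslant1, \qquad\text{for } h\in S_{X^*}.
\end{equation}
The formula
\[
\tn{h}^2 \;=\; \n{h}^2+\sum_{n<\omega}2^{-n}\big(p_n(h)^2+p_n(-h)^2\big)
\]
defines an equivalent $w^*$-lower semicontinuous norm on $X^*$, that is, an equivalent dual norm. We show that it is strictly convex.

Suppose instead that $\tn{f}=\tn{g}=\tn{m}$, where $f\neq g$ and $m=\frac12(f+g)$. Every non-negative sublinear functional $p$ satisfies
\[
2p(f)^2+2p(g)^2-4p(m)^2 \;\geqslant\; (p(f)-p(g))^2.
\]
Applying this to each term of $\tndot^2$, we see that $\ndot$ and each $p_n$ are constant on $\{f,g,m\}$. After scaling, $f,g,m\in S_{X^*}$. Put
\[
\mathscr{C}_m \;=\; \set{C\in\mathscr{C}}{m\in C} \qquad\text{and}\qquad B \;=\; \bigcap\mathscr{C}_m.
\]
By \eqref{eqn_sphere}, the compact convex set $B$ contains $f$ and $g$.

By (a), $f$ and $g$ are the barycentres of measures $\mu_f,\mu_g\in P(\overline{\ext(B)})$. Their average $\mu$ has barycentre $m$, and is not a Dirac measure because $\mu_f\neq\mu_g$. The norm is lower semicontinuous, hence Borel, and $1=\n{m}\leqslant\int\n{h}\,d\mu(h)$, so $\mu(S_{X^*})=1$. Lemma \ref{measure_lem}, with $E=S_{X^*}\cap\overline{\ext(B)}$, now gives $j$ and $q<1$ such that $\mu\in M_{j,q}$ and some $U\in\mathscr{U}_j$ meets $\overline{\ext(B)}$. As $U$ is open, it contains a point $e\in\ext(B)$.

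Let $C\in\mathscr{C}_m$. Since $\mu\in P(C)\cap M_{j,q}$, we have $m\in D_{j,q}(C)$. Thus $D_{j,q}(C)\in\mathscr{C}_m$, and so $e\in B\subseteq D_{j,q}(C)$. In other words, the compact sets
\[
P(C)\cap M_{j,q}\cap r^{-1}(e), \qquad C\in\mathscr{C}_m,
\]
are all non-empty. Because $\mathscr{C}_m$ is closed under finite intersections, they have a common element $\nu$, and because $\mathscr{C}_m$ is countable, $\nu\in P(B)$. By (b), $\nu=\delta_e$. But $\nu\in M_{j,q}$, so $1=\nu(U)\leqslant q<1$, a contradiction.
\end{proof}

We close with a consequence and a question. The condition that $(B_{X^*},w^*)$ have {\st} lies between (3) and (4) of Theorem \ref{main_thm}. Hence the existence of an equivalent strictly convex dual norm on $X^*$ depends only on the homeomorphism type of the dual ball. The other question raised in \cite{smith:19}, whether $C(K)^*$ has such a norm for every compact space $K$ with {\st}, is not settled here. By Theorem \ref{main_thm}, it amounts to asking whether {\st} passes from $K$ to $(B_{C(K)^*},w^*)$.

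\end{document}
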